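\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\qed}{\rule{3mm}{3mm}}
\newcommand{\ed}{{\bf 1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{{\cal O}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Integrable discrete time symmetric tops:\\
a complete list of potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bobenko--Suris discretization of the Lagrange top defines an explicit
Poisson map of $e(3)^*$ for every potential on the sphere. We find all smooth
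potentials for which this map has, on at least one symplectic leaf, two
independent commuting integrals rational in the momentum. Neither a symmetry of
the potential nor a bound on the degree of the integrals is assumed, and the
time step is fixed. There are exactly two families. One is the discrete Clebsch
system of Adler and Suris. The other is a two--parameter family which contains
the discrete Lagrange top and describes a top in a combined linear and
quadratic field. We give quadratic integrals and a common Lax representation
for both. The Lagrange top turns out to be the only case that is integrable for
two different step sizes.
\end{abstract}

\section{Introduction}

Working in the discrete Lagrangian mechanics of Moser and Veselov \cite{MV},
Bobenko and Suris \cite{BS} found an integrable discretization of the Lagrange
top. Their scheme makes sense for a symmetric top in any potential that depends
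on the direction of the symmetry axis, and their main theorem says that it is
completely integrable if the potential is linear. Here we determine all smooth
potentials for which it is integrable by means of integrals rational in the
momentum.

One further integrable case has been found since \cite{BS}. Adler \cite{A}
obtained it from stationary solutions of the Sklyanin lattice, as a
discretization of the Neumann system. Suris proved its integrability in any
dimension \cite{S2} and gave the corresponding discretization of the Clebsch
case \cite{S3}. The map of \cite{BS} has also been extended to larger phase
spaces \cite{S3}, \cite{PS}, and the Lagrange top has been discretized by other
methods \cite{KH}, \cite{KPR}. All these papers construct examples. The
converse results known to us concern standard--like maps on flat spaces: the
lists of \cite{S1}, \cite{M}, which rest on an ansatz for the integral, and
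the local rigidity theorem of \cite{FT}. A Galois--theoretic test for an
individual rational map is given in \cite{CR}. We know of no earlier
classification for tops.

The integrable cases are treated in Sect.~2. In Sect.~3 we pass to complex
coordinates and show that integrability forces the differential of the
potential to be rational. In Sect.~4 we locate its poles, which completes the
classification. Two classical tools are proved, in the form we need, in the
appendices. The rest of this introduction states the result.

Let $a\in S^2$ be the axis of a symmetric top and $m\in\R^3$ its angular
momentum, both taken in the rest frame. In a potential $V(a)$ they evolve by
\begin{equation}\label{cont}
\dot m=\nabla V(a)\times a\;,\qquad \dot a=m\times a\;,
\end{equation}
where $\nabla$ is the gradient along the sphere. This flow is Hamiltonian in
the bracket
\begin{equation}\label{br}
\{m_i,m_j\}=-\varepsilon_{ijk}m_k\;,\qquad
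\{m_i,a_j\}=-\varepsilon_{ijk}a_k\;,\qquad \{a_i,a_j\}=0\;,
\end{equation}
and we consider it on the symplectic leaves
\[
\cO_c=\{(m,a):\ \la a,a\ra=1,\ \la m,a\ra=c\}\;.
\]
It is integrable for every axially symmetric $V$, and for every quadratic form
$V$ (the Clebsch case). The Bobenko--Suris scheme for (\ref{cont}) is the
Poisson map $\Phi:(m_k,a_k)\mapsto(m_{k+1},a_{k+1})$ given by
\begin{equation}\label{map}
\left\{\begin{array}{l}
m_{k+1}-m_k=\varepsilon\,\nabla V(a_k)\times a_k\;,\\[2mm]
a_{k+1}-a_k=\dfrac{\varepsilon}{2}\,m_{k+1}\times(a_k+a_{k+1})\;.
\end{array}\right.
\end{equation}

\begin{definition}\label{def}
A real function on $\cO_c$ is {\em rational in the momentum} if it is a
quotient of two polynomials in $m$ with coefficients in $C^\infty(S^2)$, the
denominator being nonzero on a dense subset of $\cO_c$. The map $\Phi$ is
{\em integrable on} $\cO_c$ if it has two functionally independent integrals
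of this kind in involution.
\end{definition}

\begin{theorem}\label{main}
Let $V\in C^\infty(S^2)$, $\varepsilon>0$ and $c\in\R$. The map
{\rm(\ref{map})} is integrable on $\cO_c$ if and only if, up to an additive
constant, $V$ belongs to one of the following families.
\begin{enumerate}
\item[{\rm(A)}] $V(a)=f(\la e,a\ra)$, where $e$ is a unit vector and
\[
f'(z)=\frac{g+\kappa z}{1-\varepsilon^2\kappa z^2/4}\;,\qquad
g,\kappa\in\R\;,\quad \varepsilon^2\kappa<4\;.
\]
\item[{\rm(B)}]
$V(a)=-\dfrac{2}{\varepsilon^2}\,
\log\Big(1-\dfrac{\varepsilon^2}{4}\la\Omega a,a\ra\Big)$, where $\Omega$ is a
real symmetric matrix and $\ed-\varepsilon^2\Omega/4$ is positive definite.
\end{enumerate}
In these cases the map is integrable on every $\cO_c$, with integrals that are
polynomials of degree at most two in $m$.
\end{theorem}

Family (A) with $\kappa=0$ is the top of \cite{BS}. Family (B) is the system of
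\cite{A}, \cite{S3}, and it contains family (A) with $g=0$. For $g\kappa\ne0$,
family (A) discretizes the top in the potential $gz+\kappa z^2/2$; we have not
found this map in the literature. The main content of the theorem is that there
are no other cases.

\section{Integrable discrete time tops}

\subsection{Lagrangian formulation}

Let $g_k\in SU(2)$ be the position of the body, $w_k=g_{k+1}g_k^{-1}$, and let
$J$ be the axial moment of inertia. Consider the Lagrange function
\[
-\frac{4J}{\varepsilon}\log\tr(w_k)
-\frac{2(1-J)}{\varepsilon}\log\big(1+\la a_k,a_{k+1}\ra\big)
-\varepsilon V(a_k)\;.
\]
For linear $V$ it is shown in \cite[Theorem 5.2]{BS} that the reduced
Euler--Lagrange equations are (\ref{map}). The potential enters that
calculation only through the term $\varepsilon\nabla V(a_k)\times a_k$, so the
same holds for any $V$.

From now on we write $m$ and $c$ for $\varepsilon m/2$ and $\varepsilon c/2$,
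and we set $U=\varepsilon^2V/2$. This changes the bracket only by a constant
factor, which we drop. The map becomes
\begin{equation}\label{nmap}
m_{k+1}-m_k=\nabla U(a_k)\times a_k\;,\qquad
a_{k+1}-a_k=m_{k+1}\times(a_k+a_{k+1})\;.
\end{equation}
Introduce the vectors
\[
n=a+a\times m\;,\qquad s=a-\tfrac12\nabla U(a)\;.
\]
The second equation in (\ref{nmap}) says that $n_{k+1}=a_k-a_k\times m_{k+1}$.
Hence, with $a=a_k$, $s=s_k$ and $\widehat m=(m_k+m_{k+1})/2$, we have
\begin{equation}\label{mid}
\begin{array}{ll}
m_k=\widehat m-a\times s\;,\qquad & m_{k+1}=\widehat m+a\times s\;,\\[1mm]
n_k=s+a\times\widehat m\;, & n_{k+1}=s-a\times\widehat m\;.
\end{array}
\end{equation}

\subsection{Integrals of motion and Lax representation}

Both families are described by a positive definite matrix $B$ and a vector $b$:
\[
{\rm(A)}\quad B=\ed-\frac{\varepsilon^2\kappa}{4}\,ee^T,\quad
b=\frac{\varepsilon^2g}{4}\,e\;;\qquad\quad
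{\rm(B)}\quad B=\ed-\frac{\varepsilon^2}{4}\,\Omega\;,\quad b=0\;.
\]
Differentiating $U$, we find in both cases
\begin{equation}\label{key}
s=\frac{Ba-b+\la b,a\ra a}{\la Ba,a\ra}\;,\qquad Ba\times s=b\times a\;.
\end{equation}

\begin{theorem}\label{suff}
Let $A=\frac12(\tr B)\ed-B$. The function
\[
H=\la Am,m\ra+\la An,n\ra+2\la b,n\ra
\]
is an integral of {\rm(\ref{nmap})}. A second integral is $F=\la m,e\ra$ in
case {\rm(A)} and $F=\la B^{-1}n,n\ra$ in case {\rm(B)}. On every $\cO_c$ these
integrals are in involution. They are independent, unless $B$ is scalar in case
{\rm(B)}.
\end{theorem}
{\bf Proof.} Every symmetric $A$ satisfies
$A(x\times y)+Ax\times y+x\times Ay=(\tr A)\,x\times y$. Since
$(\tr A)\ed-A=B$, this gives
\begin{equation}\label{AB}
A(x\times y)+x\times Ay=Bx\times y\;.
\end{equation}
By (\ref{mid}), (\ref{AB}) and (\ref{key}),
\[
H_{k+1}-H_k=4\la\widehat m,\,A(a\times s)+a\times As-b\times a\ra
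=4\la\widehat m,\,Ba\times s-b\times a\ra=0\;.
\]
In case (A) the torque is orthogonal to $e$, so $F$ is conserved. It commutes
with $H$ because $H$ is invariant under rotations about $e$.

In case (B) we have $F_{k+1}-F_k=-4\la B^{-1}s,a\times\widehat m\ra=0$, because
$B^{-1}s$ is parallel to $a$. On $\cO_c$ the bracket (\ref{br}) yields
$\{m_i,n_j\}=-\varepsilon_{ijk}n_k$ and $\{n_i,n_j\}=\varepsilon_{ijk}m_k$.
Therefore
\[
\{H,F\}=4\la m,\,A(n\times B^{-1}n)+An\times B^{-1}n\ra\;,
\]
which vanishes by (\ref{AB}) with $x=B^{-1}n$, $y=n$.

To prove independence, write $m=ca+m^\perp$. The top degree part of $H$ in
$m^\perp$ is $\la Ba,a\ra|m^\perp|^2$. That of $F$ is $\la m^\perp,e\ra$ or
$\la B^{-1}(a\times m^\perp),a\times m^\perp\ra$. For generic $a$ the Jacobian
of these two parts with respect to $m^\perp$ is not identically zero, apart
from the excluded case. \qed
\vspace{2mm}

In the excluded case $V$ is constant and belongs to family (A). So the ``if''
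part of Theorem \ref{main} is proved.

For the Lax representation we regard vectors as imaginary (complexified)
quaternions, so that $xy=-\la x,y\ra+x\times y$.

\begin{theorem}
For $\lambda\in\C$ let $D=(\lambda B-\ed)^{1/2}$, taken as a function of the
matrix $B$, and let $D^\vee$ be its adjugate. Put
\[
\ell_k=Dm_k+D^\vee n_k+\lambda b\;,\qquad M_k=1+Da_k\;.
\]
Then in both cases $M_k\,\ell_{k+1}=\ell_k\,M_k$.
\end{theorem}
{\bf Proof.} By (\ref{mid}), $\ell_k=\widehat\ell-\delta$ and
$\ell_{k+1}=\widehat\ell+\delta$, where
\[
\widehat\ell=D\widehat m+D^\vee s+\lambda b\;,\qquad
\delta=D(a\times s)-D^\vee(a\times\widehat m)\;.
\]
We have $Dx\times Dy=D^\vee(x\times y)$ and
$D^\vee x\times Dy=D(x\times D^2y)$, and in both cases
$b\times Da=D(b\times a)$. With (\ref{key}) this gives
\[
\widehat\ell\times Da=D^\vee(\widehat m\times a)
+D\big(s\times(\lambda Ba-a)\big)+\lambda D(b\times a)=\delta\;.
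\]
Hence
$M_k\ell_{k+1}-\ell_kM_k=2\,Da\times\widehat\ell+2\delta-2\la Da,\delta\ra=0$.
\qed
\vspace{2mm}

{\bf Remark.} For $B=\ed$ these are, after rescaling, the matrices of
\cite[Theorem 5.5]{BS}. In general $M_k$ has the form of the Lax matrix of
Sklyanin's lattice \cite{Skl}. Integrals and a Lax representation for family
(B) were first given in \cite{A}, \cite{S2}, \cite{S3}.

\section{Integrals of motion in complex coordinates}

In this section $U$ is an arbitrary smooth function, and the leaf $\cO_c$ is
fixed.

\subsection{Complex coordinates}

We use the two stereographic coordinates familiar from the theory of spin
chains. Set
\[
N(u,v)=\frac{\big(1-uv,\;i(1+uv),\;u+v\big)}{u-v}\;,\qquad
\nu(u)=\big(1-u^2,\;i(1+u^2),\;2u\big)\;.
\]
The map $a=N(u,v)$ identifies the complex sphere with the complement of the
diagonal $\Delta$ in $X=\C P^1\times\C P^1$. The real sphere $S^2$ is given by
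$v=-1/\bar u$. The involution $\tau(u,v)=(v,u)$ is the antipodal map. We have
\begin{equation}\label{Nid}
N(u,v)=\frac{\nu(u)}{u-v}-\frac{\nu'(u)}2=\frac{\nu(v)}{u-v}+\frac{\nu'(v)}2\;,
\end{equation}
and for $a=N(u,v)$
\begin{equation}\label{cross}
a\times\nu(u)=i\nu(u)\;,\quad a\times\nu(v)=-i\nu(v)\;,\quad
\nabla U\times a=-\frac i2\big(U_u\nu(u)+U_v\nu(v)\big)\;.
\end{equation}
Here $U_u$, $U_v$ are defined by $dU=U_u\,du+U_v\,dv$ along $S^2$.

The second equation in (\ref{nmap}), together with $\la m_k,a_k\ra=c$, is
equivalent to
\begin{equation}\label{maa}
m_k=\frac{a_{k-1}\times a_k+c\,(a_{k-1}+a_k)}{1+\la a_{k-1},a_k\ra}\;,
\end{equation}
as in \cite{BS}. Thus $\cO_c$ is the set of pairs $(a_{k-1},a_k)$ that are not
antipodal. Put $a_k=N(u_k,v_k)$ and
\[
\alpha=1-ic\;,\quad\beta=1+ic\;,\qquad
p_k=\frac{\beta}{v_{k-1}-u_k}\;,\quad q_k=\frac{\alpha}{u_{k-1}-v_k}\;.
\]

\begin{lemma}\label{coord}
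The coordinates $(u,v,p,q)$ are canonical, $\{p,u\}=\{q,v\}=1$. In these
coordinates $\Phi=T\circ K$, where
\[
K(u,v,p,q)=(u,\,v,\,p+W_u,\,q+W_v)\;,\qquad
T(u,v,p,q)=\Big(v-\frac\beta q,\;u-\frac\alpha p,\;q,\;p\Big)\;,
\]
and $W=2\log(u-v)-U$.
\end{lemma}
{\bf Proof.} Let $N_1=N(u_k,v_{k+1})$, $N_2=N(u_{k+1},v_k)$ and
$m=\frac i2(\alpha N_1-\beta N_2)$. By (\ref{Nid}) and (\ref{cross}),
$\la m,a_k\ra=c$ and
\[
a_k-a_k\times m=\tfrac12(\alpha N_1+\beta N_2)=a_{k+1}+a_{k+1}\times m\;.
\]
So $m=m_{k+1}$. Expanding $m_k$ and $m_{k+1}$ at $(u,v)=(u_k,v_k)$ by means of
(\ref{Nid}), we get
\begin{align*}
m_k&=ca_k+\frac i2\Big(p_k+\frac{\beta}{u-v}\Big)\nu(u)
+\frac i2\Big(q_k-\frac{\alpha}{u-v}\Big)\nu(v)\;,\\
m_{k+1}&=ca_k+\frac i2\Big(q_{k+1}-\frac{\alpha}{u-v}\Big)\nu(u)
+\frac i2\Big(p_{k+1}+\frac{\beta}{u-v}\Big)\nu(v)\;.
\end{align*}
Since $\alpha+\beta=2$, the first equation in (\ref{nmap}) becomes
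$q_{k+1}=p_k+W_u$, $p_{k+1}=q_k+W_v$. The definitions of $p_{k+1}$, $q_{k+1}$
then give $u_{k+1}$, $v_{k+1}$. Finally, the formula for $m_k$ can be written as
\[
m=\frac i2\Big(p\,\nu(u)+\frac\beta2\nu'(u)+q\,\nu(v)+\frac\alpha2\nu'(v)\Big)\;.
\]
Substituting this and $a=N(u,v)$ into the canonical bracket gives (\ref{br}).
\qed

\begin{lemma}\label{rat}
An integral of $\Phi$ that is rational in the momentum is a rational function
of $(u,v,p,q)$.
\end{lemma}
{\bf Proof.} Regard $I(m_k,a_k)$ as a function of $(a_{k-1},a_k)$. By
(\ref{maa}) it is rational in $a_{k-1}$, with coefficients smooth in $a_k$. It
also equals $I\big(m_k-\nabla U(a_{k-1})\times a_{k-1},\,a_{k-1}\big)$, which
is rational in $a_k$, with coefficients smooth in $a_{k-1}$. Now apply Lemma
\ref{sep}. \qed

\subsection{Expansion at large momenta}

For a nonzero rational function $F$ write
\[
F(u,v,tp,tq)=t^d\sigma\,\big(1+\rho/t+O(t^{-2})\big)\;,\qquad t\to\infty\;.
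\]
We call $\sigma(u,v,p,q)$ the {\em symbol} of $F$. It is homogeneous of degree
$d$ in $(p,q)$. Put $F^\tau(u,v,p,q)=F(v,u,q,p)$ and
\[
Z=\tfrac12(W+W^\tau)\;,\qquad G=pq\,e^Z\;.
\]

\begin{lemma}\label{exp}
Let $F=\varphi\cdot(F\circ\Phi)$, where $\varphi\in\C(u,v)$. Then
$\sigma=\varphi\sigma^\tau$. Moreover, for $(u,v)$ in a dense open subset of
$S^2$, identically in $(p,q)$,
\begin{gather}
\rho-\rho^\tau=\Big(W_u\partial_p+W_v\partial_q-\frac\alpha p\,\partial_u
-\frac\beta q\,\partial_v\Big)\log\sigma^\tau\;,\label{sub}\\
2(Z_u\partial_p+Z_v\partial_q)\log\sigma=
\frac1p\,\partial_u(2\log\sigma-\alpha\log\varphi)
+\frac1q\,\partial_v(2\log\sigma-\beta\log\varphi)\;.\label{sym}
\end{gather}
In particular, the symbol of an integral satisfies
\begin{equation}\label{geo}
\{\log G,\sigma\}=\frac{\sigma_u}p+\frac{\sigma_v}q-Z_u\sigma_p-Z_v\sigma_q=0\;.
\end{equation}
\end{lemma}
{\bf Proof.} For fixed $(u,v)\in S^2$ the real points of the leaf are Zariski
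dense in the $(p,q)$--plane. So the hypothesis is an identity in complex
$(p,q)$. By Lemma \ref{coord},
\[
F\circ\Phi=F^\tau\Big(u-\frac{\alpha}{p+W_u},\;v-\frac{\beta}{q+W_v},\;
p+W_u,\;q+W_v\Big)\;.
\]
The two highest orders in $t$ give $\sigma=\varphi\sigma^\tau$ and (\ref{sub}).
Applying $\tau$ to (\ref{sub}), we get
\[
\rho^\tau-\rho=\Big((W^\tau)_u\partial_p+(W^\tau)_v\partial_q
-\frac\beta p\,\partial_u-\frac\alpha q\,\partial_v\Big)\log\sigma\;.
\]
The sum of the two equations is (\ref{sym}). For $\varphi=1$ it is
(\ref{geo}). \qed
\vspace{2mm}

From here until the end of the proof of Theorem \ref{main}, {\em we assume that
$\Phi$ is integrable on $\cO_c$.} Apply Lemma \ref{zig} to the two integrals,
with $x=1/q$ and $y=(u,v,p/q)$. It yields two complex polynomials $I_1,I_2$ in
these integrals whose symbols $\sigma_1,\sigma_2$ are independent. The top
order of $\{I_1,I_2\}=0$ is $\{\sigma_1,\sigma_2\}=0$.

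\begin{proposition}\label{ratU}
\begin{enumerate}
\item[{\rm a)}] $dU$ extends to a closed rational 1--form on $X$ which has no
poles on $S^2$.
\item[{\rm b)}] $dZ$ has only simple poles, and its residues are rational
numbers.
\end{enumerate}
\end{proposition}
{\bf Proof.} At a generic point $d\sigma_1$ and $d\sigma_2$ span a Lagrangian
plane. By (\ref{geo}), $d\log G$ is skew--orthogonal to this plane, and so lies
in it:
\begin{equation}\label{dep}
d\log G\wedge d\sigma_1\wedge d\sigma_2=0\;.
\end{equation}
The value of $d\log G$ on $p\partial_p+q\partial_q$ is 2. Hence the degrees
$d_1,d_2$ of $\sigma_1,\sigma_2$ are not both zero.

We claim that
\begin{equation}\label{jac}
\partial(\sigma_1,\sigma_2)/\partial(p,q)\not\equiv0\;.
\end{equation}
Otherwise Euler's identity shows that $\sigma_1^{d_2}/\sigma_2^{d_1}$ depends
on $(u,v)$ only. This function satisfies (\ref{geo}), so it is constant. This
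contradicts the independence of the symbols.

a) Fix generic values of $p,q$. Equation (\ref{sub}) for $I_1$ and $I_2$ is a
linear system for $W_u,W_v$ with coefficients in $\C(u,v)$. It is nonsingular
by (\ref{jac}). So $dU$ agrees with a rational form on a dense subset of $S^2$.
This form is closed, since $S^2$ is Zariski dense in $X$.

Near a point of $S^2$, write a coefficient of this form as a quotient $f_1/f_2$
of holomorphic germs. On $S^2$ the quotient extends smoothly, so the Taylor
series of $f_2$ divides that of $f_1$. Divisibility of convergent series in the
ring of formal series implies divisibility in the ring of convergent ones. Thus
there is no pole at this point.

b) Now $G$ is locally holomorphic, and (\ref{dep}) holds identically. Near a
generic point it gives $G=\Psi(\sigma_1,\sigma_2)$ with a holomorphic $\Psi$.
Freeze $(u,v)$. By (\ref{jac}), $p$ and $q$ become algebraic functions of
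$\sigma_1,\sigma_2$, while $G$ is a constant multiple of $pq$. So $\Psi$ is
algebraic. Hence $e^Z=\Psi(\sigma_1,\sigma_2)/(pq)$ is an algebraic function of
$(u,v)$, and its Puiseux expansions give the claim. \qed

\subsection{Reduction to polynomial integrals}

Let $\cA$ be the algebra of all $P\in\C[u,v,p,q]$ such that $P\circ T$ is also a
polynomial and $P\circ\Phi=P$.

\begin{proposition}\label{poly}
Every real rational integral $I$ is a quotient of two elements of $\cA$.
\end{proposition}
{\bf Proof.} Write $I$ as a quotient of coprime polynomials in
$(u_-,v_-,u,v)=(u_{k-1},v_{k-1},u_k,v_k)$. The functions $I$ and $I\circ T$ of
$(u,v,p,q)$ are obtained by substituting for these four variables
\[
\Big(v+\frac\alpha q,\;u+\frac\beta p,\;u,\;v\Big)\qquad{\rm and}\qquad
\Big(u,\;v,\;v-\frac\beta q,\;u-\frac\alpha p\Big)\;,
\]
respectively. We have $I=(I\circ T)\circ K$, and $K$ preserves degrees in $p$
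and in $q$. Therefore $\deg_{v_-}I=\deg_vI$ and $\deg_{u_-}I=\deg_uI$. Complex
conjugation exchanges $u$ and $-1/v$, and $I$ is real, so $\deg_uI=\deg_vI$.
Thus all four degrees equal the same number $d$.

Divide the numerator and the denominator by $(u-v_-)^d(v-u_-)^d$. Under either
substitution this is multiplication by a constant times $p^dq^d$. We obtain
$I=P/Q$, where $P,Q$ and $P\circ T,Q\circ T$ are two pairs of polynomials, each
coprime in $\C(u,v)[p,q]$. By Proposition \ref{ratU}, $K$ is an automorphism of
this ring. Hence
\[
P=\varphi\cdot(P\circ\Phi)\;,\qquad Q=\varphi\cdot(Q\circ\Phi)\;,\qquad
\varphi\in\C(u,v)\;.
\]
It remains to remove the factor $\varphi$.

Let $c\ne0$. Let $p^jq^l\psi(u,v)$ be the term of lowest degree in $p$ of the
symbol $\sigma$ of $Q$. Multiply (\ref{sym}) by $p$ and set $p=0$:
\[
\alpha\,\partial_u\log\varphi=2\,\partial_u\log\psi-2jZ_u\;.
\]
For generic $v$, the residues in $u$ of the right--hand side are real, by
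Proposition \ref{ratU}b). Those of the left--hand side are integer multiples of
$\alpha\notin\R$. So they all vanish, and $\varphi$ does not depend on $u$. In
the same way it does not depend on $v$. Now $\sigma=\varphi\sigma^\tau$ gives
$\varphi^2=1$. Thus $PQ$ and $Q^2$ belong to $\cA$.

Let $c=0$, so that $\alpha=\beta=1$. The reversal $R(u,v,p,q)=(u,v,-p,-q)$
satisfies $T\circ R\circ T=R$ and $R\circ K=K^{-1}\circ R$. Put
$Q^*=Q\circ T\circ R$. Both $Q^*$ and $Q^*\circ T=Q\circ R$ are polynomials, and
\[
Q^*\circ\Phi=Q\circ R\circ K=Q\circ K^{-1}\circ R=\varphi\,Q^*\;.
\]
Thus $PQ^*$ and $QQ^*$ belong to $\cA$. \qed
\vspace{2mm}

It follows that $\sigma_1$ and $\sigma_2$ are quotients of symbols of elements
of $\cA$.

\section{Classification of potentials}

Every line $u={\rm const}$ or $v={\rm const}$ in $X$, including the two lines at
infinity, meets $S^2$. By Proposition \ref{ratU}a), none of them is a polar
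curve of $dU$.

\subsection{A lower bound for the residues}

\begin{proposition}\label{local}
Let $C\subset\C^2$ be an irreducible curve along which $dW$ has a pole of order
$r\ge1$. Then the residue $\mu$ of $dZ$ along $C$ satisfies $\mu\ge r$.
\end{proposition}
{\bf Proof.} {\em Step 1: local coordinates.} We work near a generic point of
$C$. Take a defining polynomial of $C$ as the coordinate $x$, and take $y=v$.
Since $dW$ is closed and rational,
\[
W=\gamma\log x+x^{1-r}\omega(x,y)+({\rm holomorphic})\;.
\]
Here $\gamma$ is a constant. For $r=1$ the second term is absent and
$\gamma\neq0$. For $r\ge2$, $\omega$ is a polynomial in $x$ with coefficients
algebraic in $y$, and $\omega(0,y)\ne0$; in this case we replace $x$ by
$x\omega^{1/(1-r)}$. In both cases $x,y$ are algebraic functions of $u,v$, and
\[
W=W_0(x)+({\rm holomorphic})\;,
\]
where $W_0'$ has a pole of order $r$. Define $\xi,\eta$ by
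$p\,du+q\,dv=\xi\,dx+\eta\,dy$, and put $\theta=x\xi$. Then
\[
\{F_1,F_2\}=x\big(\partial_\theta F_1\,\partial_xF_2
-\partial_xF_1\,\partial_\theta F_2\big)
+\partial_\eta F_1\,\partial_yF_2-\partial_yF_1\,\partial_\eta F_2\;.
\]
We expand functions in powers of $x$ at fixed $(y,\theta,\eta)$, and call the
term of lowest order the {\em leading term}. By the last formula, leading terms
of commuting functions commute.

Let $P\in\cA$ have the symbol
$\sigma=\sum_{l=0}^ds_l(x,y)\,\xi^l\eta^{d-l}$, with the leading term
\[
x^kf\;,\qquad f=\sum_{l=0}^df_l(y)\,\theta^l\eta^{d-l}\;.
\]

{\em Step 2: vanishing of the symbol along $C$.} We show that
\begin{equation}\label{van}
f_l\neq0\quad\Longrightarrow\quad 2k\ge(r-2)\,l\;.
\end{equation}
Both $P$ and $P\circ K^{-1}=P\circ T$ are polynomials in $u,v,p,q$. So, with
$\xi_0=-W_0'(x)$, both $P(\xi,\eta)$ and $P(\xi+\xi_0,\eta)$ have coefficients
holomorphic in $(x,y)$. Let $E(\xi)$ be the coefficient of $\eta^{d-l}$ in $P$.
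It has degree at most $l$, and its coefficient of $\xi^l$ is $s_l$. Choose
integers $i,j\ge l/2$ with $i+j=l+1$. Then
\[
s_l=\Big(\mathop{\rm Res}_{\xi=0}+\mathop{\rm Res}_{\xi=\xi_0}\Big)\,
\frac{E(\xi)\,d\xi}{\xi^i(\xi-\xi_0)^j}\;.
\]
The Taylor coefficients of $E$ at $0$ and at $\xi_0$ are bounded as $x\to0$.
Hence the two residues are $O(\xi_0^{-j})$ and $O(\xi_0^{-i})$, and
$\ord_xs_l\ge rl/2$. If $f_l\ne0$, then $\ord_xs_l=k+l$. This proves
(\ref{van}).

{\em Step 3: commutation with $G$.} Since $C$ is not a line $u={\rm const}$ or
$v={\rm const}$, we have $x_ux_v\ne0$ at our point. Further,
$pq=x^{-2}(x_ux_v\theta^2+O(x))$. By Proposition \ref{ratU}b),
\[
G=x^{\mu-2}\big(G_0(y)\,\theta^2+O(x)\big)\;,\qquad G_0\ne0\;.
\]
With $\chi=G_0'/G_0$, the lowest order of (\ref{geo}) reads
\begin{equation}\label{lead}
\frac{2k}{\theta}\,f=(\mu-2)\,\partial_\theta f+\chi(y)\,\partial_\eta f\;.
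\end{equation}
Let $l_0$ be the least $l$ with $f_l\ne0$. The coefficient of $\theta^{l_0-1}$
in (\ref{lead}) gives $2k=(\mu-2)l_0$.

Suppose that $\mu<r$. Then (\ref{van}) forces $l_0=0$, and hence $k=0$. If
$\mu\ne2$, equation (\ref{lead}) says that $f$ depends only on $y$ and
\[
\widetilde\eta=\eta-\frac{\chi(y)}{\mu-2}\,\theta\;.
\]
If $\mu=2$, then $r>2$, and (\ref{van}) leaves only the term $l=0$. So $f$
depends only on $y$ and $\widetilde\eta=\eta$. In both cases
$\widetilde\eta$ is the same for all $P\in\cA$, and $\{\widetilde\eta,y\}=1$.

{\em Step 4: contradiction.} The linear span $\Sigma$ of the symbols of
elements of $\cA$ is a ring. Each of its nonzero elements is a sum of symbols
of distinct degrees, whose leading terms cannot cancel. By Step 3, the leading
term of every nonzero element of the field of fractions of $\Sigma$ is a
function of $(y,\widetilde\eta)$ alone. This field contains $\sigma_1$ and
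$\sigma_2$. By Lemma \ref{zig}, two polynomials in $\sigma_1,\sigma_2$ have
independent leading terms, and these leading terms commute. But two commuting
functions of one canonical pair are dependent. So $\mu\ge r$. \qed

\subsection{The sum of the residues}

We now prove the ``only if'' part of Theorem \ref{main}. Let $\cC$ be the set
of irreducible curves in $\C^2$ along which $dW$ or $dW^\tau$ has a pole. It is
invariant under $\tau$. For $C\in\cC$ let $r_C\ge0$ and $\gamma_C$ be the pole
order and the residue of $dW$, and let $\mu_C$ be the residue of $dZ$. By
Proposition \ref{local},
\begin{equation}\label{mu}
\mu_C=\mu_{\tau C}=\tfrac12(\gamma_C+\gamma_{\tau C})
\ge\max(r_C,r_{\tau C})\ge1\;.
\end{equation}
Each $C\in\cC$ is $\Delta$ or a polar curve of $dU$ or of $dU^\tau$. So its
closure does not meet $S^2$, and its degrees in $u$ and in $v$ are positive.

For generic $v$ the form $Z_u\,du$ has the residue $-2$ at $u=\infty$, because
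$dU$ and $dU^\tau$ are regular there. The same holds with $u$ and $v$
exchanged. The residue theorem gives
\begin{equation}\label{count}
\sum_{C\in\cC}\mu_C\deg_uC=\sum_{C\in\cC}\mu_C\deg_vC=2\;.
\end{equation}

A curve of bidegree $(1,1)$ is a plane section $k_0+\la k,a\ra=0$, with
$k_0\in\C$ and $k\in\C^3$. It is invariant under $\tau$ only if $k=0$ or
$k_0=0$. For $k=0$ it is $\Delta$. For $k_0=0$ it contains a real unit vector
orthogonal to ${\rm Re}\,k$ and ${\rm Im}\,k$, so it is not in $\cC$. Therefore
(\ref{mu}) and (\ref{count}) leave three cases.
\vspace{1.5mm}

{\em Case 1: $\cC=\{\Delta\}$ and $\mu_\Delta=2$.} Here $\gamma_\Delta=2$ and
$r_\Delta\le2$. So $dU$ is regular off $\Delta$, and along $\Delta$ it has a
pole of order at most two with zero residue. The complex sphere is simply
connected, so $U$ is a rational function with at most a simple pole along
$\Delta$. Such a function is affine in $a$. This is family (A) with $\kappa=0$.
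\vspace{1.5mm}

{\em Case 2: $\cC$ consists of one curve $\{h=0\}$ of bidegree $(2,2)$, and
$\mu=1$.} Here $r=1$ and $\gamma=1$. The form $dU+d\log\big(h/(u-v)^2\big)$ has
no poles on $X$, so it is zero. We have $h^\tau=\pm h$. The minus sign is
impossible, since $u-v$ does not divide $h$. So $h$ is a quadratic form in
$1$, $u+v$, $uv$, which means that
\[
e^{-U}=\la Ba,a\ra
\]
with a symmetric matrix $B$. As $e^{-U}$ is positive on $S^2$, the matrix $B$
is real and positive definite. This is family (B).
\vspace{1.5mm}

{\em Case 3: $\cC$ consists of two curves of bidegree $(1,1)$, both with
$\mu=1$.} They cannot both be invariant under $\tau$, so $\tau$ exchanges them.
They are given by $1\pm\zeta=0$, where $\zeta=\la k,a\ra$ and $k\ne0$. The poles
of $dW$ are at most simple, and the residues satisfy $\gamma_++\gamma_-=2$. As
in Case 2,
\begin{equation}\label{c3}
dU=-\gamma_+\,d\log(1+\zeta)-\gamma_-\,d\log(1-\zeta)
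=\frac{2\zeta-\gamma_++\gamma_-}{1-\zeta^2}\,d\zeta\;.
\end{equation}
Hence $1-\zeta^2$ is a constant multiple of $\exp\big(-(U(a)+U(-a))/2\big)$.
Since $\zeta$ vanishes somewhere on $S^2$, the function $1-\zeta^2$ is positive
on $S^2$. In particular ${\rm Re}\,\zeta\cdot{\rm Im}\,\zeta=0$ there, so $k$ is
real or purely imaginary. Write $k=k_1e$ with a real unit vector $e$. Then
$k_1^2$ is real and less than 1. With $z=\la e,a\ra$, equation (\ref{c3})
becomes
\[
dU=\frac{\delta+2k_1^2z}{1-k_1^2z^2}\,dz\;,
\]
and the constant $\delta$ is real because $U$ is. This is family (A) with
$\kappa=4k_1^2/\varepsilon^2$ and $g=2\delta/\varepsilon^2$.
\vspace{1.5mm}

The proof of Theorem \ref{main} is complete. \qed

\begin{corollary}
Let $V\in C^\infty(S^2)$ be not an affine function of $a$. Then there is at
most one $\varepsilon>0$ for which the map {\rm(\ref{map})} is integrable on
some leaf $\cO_c$. If $V$ is a polynomial, there is none.
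\end{corollary}
{\bf Proof.} In both families
\[
V(a)+V(-a)=-\frac4{\varepsilon^2}\,\log\la Ba,a\ra+{\rm const}\;,
\]
and $B$ is scalar only if $V$ is affine. So on a suitable great circle
$\la Ba,a\ra=B_1\cos^2t+B_2\sin^2t$ with $0<B_1<B_2$. This function has complex
zeros, and they are simple. The $t$--derivative of $V(a)+V(-a)$ therefore
extends meromorphically and has poles with the residue $-4/\varepsilon^2$. This
determines $\varepsilon$, and it is impossible for a polynomial $V$. \qed

\section{Conclusion}

In continuous time a symmetric top is integrable in every axially symmetric
potential. For a given step, the Bobenko--Suris map is integrable for only a
two--parameter family of them. Without axial symmetry, the discrete Clebsch
system is the only further case. Among all these systems the Lagrange top,
including the free top, is the only one whose potential need not be adapted to
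the time step.

The theorem says nothing about integrals that are transcendental in the
momentum, or about other discretizations of the kinetic energy. Smoothness of
$V$ was used to exclude polar curves with real points. For singular potentials
the lines $u={\rm const}$ and $v={\rm const}$ would need a separate local
analysis. It would also be natural to look for the corresponding list for the
multidimensional tops of \cite{S3}.

\appendix

\section{Separately rational functions}

The following is a version of the classical theorem on functions that are
rational in each variable separately, cf.~\cite{BM}.

\begin{lemma}\label{sep}
Let $F(x,y)=P_1/Q_1=P_2/Q_2$ on a dense open subset of $S^2\times S^2$ on which
$Q_1Q_2\ne0$. Suppose that $P_1,Q_1$ are polynomials in $x$ with coefficients
continuous in $y$, and that $P_2,Q_2$ are polynomials in $y$ with coefficients
continuous in $x$. Then $F$ is rational.
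\end{lemma}
{\bf Proof.} Take a product $O_1\times O_2$ of open sets inside the given
subset. Let $e_1,\ldots,e_M$ be a basis of the polynomial functions on $S^2$ of
degree at most $\max(\deg_x P_1,\deg_x Q_1)$. Denote the functions $e_j(x)$ and
$F(x,y)e_j(x)$ by $h_1,\ldots,h_{2M}$. For each $y\in O_2$ they are linearly
dependent on $O_1$, since $Q_1F=P_1$.

Let $r<2M$ be the maximum of their rank over $y\in O_2$. After renumbering and
shrinking $O_2$, there are points $x_1,\ldots,x_r\in O_1$ such that
$\det\big(h_j(x_i,y)\big)_{i,j\le r}\ne0$ on $O_2$. Adding a row for a variable
point $x$ and a column for $h_{r+1}$ gives a vanishing determinant. Expanding
it, we get
\[
\sum_{j\le r+1}c_j(y)\,h_j(x,y)=0\;,\qquad c_{r+1}\ne0\;.
\]
The $c_j$ are rational, because the functions $F(x_i,\cdot)$ are. Clearing
denominators, we obtain $Q_0F=P_0$ on $O_1\times O_2$ with polynomials
$P_0,Q_0$. Here $Q_0\neq0$, since the $e_j$ are independent on $O_1$.

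The identity $Q_0P_1=P_0Q_1$ is polynomial in $x$, so it extends to
$S^2\times O_2$. By density and continuity, $Q_0P_2=P_0Q_2$ holds there too.
This identity is polynomial in $y$, so it extends to $S^2\times S^2$. \qed

\section{Ziglin's lemma}

Consider algebraic functions of $(x,y)=(x,y_1,y_2,y_3)$ which are given by
Laurent series $f=x^k\big(f_k(y)+O(x)\big)$, $f_k\ne0$. Put $\ord f=k$ and
$f^\circ=x^kf_k$. The following lemma and its proof are due to Ziglin \cite{Z}.

\begin{lemma}\label{zig}
If $f_1,f_2$ are functionally independent, then there are two polynomials in
$f_1,f_2$ whose leading terms are functionally independent.
\end{lemma}
{\bf Proof.} Define the order of a form by using the basis
$dx/x,\,dy_1,\,dy_2,\,dy_3$. The integer
\[
\delta=\ord(df_1\wedge df_2)-\ord f_1-\ord f_2
\]
is nonnegative, and it is zero exactly when $f_1^\circ,f_2^\circ$ are
independent.

Let $\delta>0$. Then the algebraic functions $f_1^\circ,f_2^\circ$ satisfy a
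polynomial relation $R=0$. Choose $R$ of least total degree. Comparing powers
of $x$, we may take $R$ weighted homogeneous, of weight $w$ say, for the
weights $\ord f_1$, $\ord f_2$. After renumbering, $\partial_2R\ne0$. By
minimality $\partial_2R(f_1^\circ,f_2^\circ)\ne0$, so $\partial_2R(f_1,f_2)$
has order $w-\ord f_2$. On the other hand, $\widetilde f_2=R(f_1,f_2)$ has
order greater than $w$. Since
$df_1\wedge d\widetilde f_2=\partial_2R\;df_1\wedge df_2$, the pair
$f_1,\widetilde f_2$ is independent and has a smaller $\delta$. Induction on
$\delta$ finishes the proof. \qed

\end{document}
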